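\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,enumitem}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The exact worst-case error in predicting phase memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permanent phase shift of a kicked oscillator network is governed by the stationary weights of a random walk. Maiale recently bounded the error of a candidate for the log weights, and showed that a self-consistent candidate is accurate to third order in its largest edge residual $\eta$. Both estimates require smallness conditions. We remove these conditions and lower both bounds. We then determine exactly the worst-case error of the self-consistent candidate over all networks with $N$ nodes, for every $N\ge3$ and every $\eta>0$. It is a sum of iterates of two explicit scalar maps, and untwisted locked states of Sakaguchi oscillators approach it. For small $\eta$ it equals $C_*(N-1)\eta^3(1+O(\eta))$, uniformly in $N$. Here $C_*=t_*^3/12\approx1/127$, where $4t_*^3+3t_*^2=1$. The earlier upper bound had coefficient $1/24$. On expanders the error grows at most logarithmically with the size.
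\end{abstract}

\maketitle

\section{Introduction}

How wrong can a prediction of phase memory be? A weak kick at node $s$ of a synchronized network eventually shifts every phase by a fraction $w_s$ of the kick~\cite{Kori}. Maiale~\cite{Maiale} predicts $\ln w$ by a weighted least-squares potential whose weights are fixed self-consistently. His Theorem~1 bounds the error of any candidate potential through its stationarity residual. For the self-consistent potential the bound is cubic in the largest edge residual $\eta$.

That theorem applies when certain products of residuals and resistances are small. In the simulations of Ref.~\cite{Maiale} the conditions could be verified in only $0.6\%$ of the most strongly localized states. The true size of the error also remained unsettled. The proved cubic bounds grow with the number $N$ of nodes, whereas the measured errors hardly do. A proposed size-independent cap $\eta^3/24$ nevertheless failed in a few states.

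We show that no smallness condition is needed, and we compute the worst case exactly. Section~\ref{sec:setup} recalls the setting and the earlier bounds. Section~\ref{sec:uncond} gives the unconditional estimates, and Sec.~\ref{sec:exact} solves the extremal problem. Section~\ref{sec:end} draws the consequences. The appendices contain the proofs, none of which relies on numerical computation.

\section{Stationary weights and candidate potentials}\label{sec:setup}

Let $(V,E)$ be a connected simple graph with $N\ge2$ nodes. A \emph{network} assigns rates $W_{ij}>0$ to both directions of each edge. Its weights $w$ form the stationary distribution of the walk with these rates. The example of interest is a locked state $\theta^*$ of
\begin{equation}\label{eq:model}
\dot\theta_i=\omega_i+\sum_jK_{ij}\Gamma(\theta_j-\theta_i),\qquad K_{ij}=K_{ji},
\end{equation}
for which $W_{ij}=K_{ij}\Gamma'(\theta_j^*-\theta_i^*)$. The state is untwisted if its principal edge lags sum to zero around every cycle.

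\paragraph*{Residuals.}
Following Ref.~\cite{Maiale}, which builds on the force--current representation of Ref.~\cite{KJZ}, attach to a candidate $\Phi\in\mathbb R^V$ the conductances, edge residuals and stationarity residual
\begin{equation}
c_{ij}=\sqrt{W_{ij}W_{ji}}\,e^{(\Phi_i+\Phi_j)/2},\qquad
h_{ij}=\ln\frac{W_{ij}}{W_{ji}}-(\Phi_j-\Phi_i),\qquad
g_j=\sum_{i\sim j}2c_{ij}\sinh\frac{h_{ij}}2 .
\end{equation}
Throughout, $\eta>0$ is an upper bound for $\max_e|h_e|$. The \emph{error} of the candidate is $\osc u=\max u-\min u$, where
\[
u=\ln w-\Phi .
\]
The candidate is \emph{self-consistent} if
\begin{equation}\label{eq:sc}
\sum_{i\sim j}c_{ij}h_{ij}=0\qquad(j\in V).
\end{equation}
Every network has exactly one such candidate up to a constant~\cite{Maiale}.

Let $L$ be the Laplacian with conductances $c$, and let $R_{ij}$ be its effective resistances. Put
\[
R=\max_{i,j}R_{ij},\qquad Q=R\sum_ec_e,\qquad z=L^+g,\qquad \|g\|_*=\langle g,z\rangle^{1/2},\qquad B=\sqrt R\,\|g\|_* .
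\]

\paragraph*{Earlier bounds.}
Theorem~1 of Ref.~\cite{Maiale} assumes $\vartheta=\frac12R\|g\|_1<1$ and $\mathcal B=B/(1-\vartheta)<1$. It gives
\begin{equation}\label{eq:old}
\osc u\le-\ln(1-\mathcal B),\qquad
\osc(u-z)\le\mathcal B\Big(\sqrt Q\,\eta e^{\eta/2}+\frac{\mathcal B}{1-\mathcal B}\Big).
\end{equation}
For the self-consistent candidate it gives $\osc u\le\frac1{12}\sqrt Q\cosh(\eta/2)\eta^3$, provided $Q\cosh(\eta/2)\eta^3\le6$. A second result of that paper uses O'Cinneide's entrywise perturbation principle~\cite{OC}. It requires $e^{\eta/2}\cosh(\eta/2)\eta^3<48$ and gives a bound of the form $\frac1{24}(N-1)\eta^3(1+O(\eta))$.

\section{Error bounds without smallness conditions}\label{sec:uncond}

\begin{theorem}[Unconditional a posteriori bound]\label{thm:post}
The following hold on every network.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every candidate satisfies $\osc u\le B$. More precisely, for all nodes $i,j$,
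\begin{equation}\label{eq:enclose}
\big|u_i-u_j-\tfrac12(z_i-z_j)\big|\le\tfrac12\sqrt{R_{ij}}\,\|g\|_* .
\end{equation}
\item Every candidate satisfies $\osc(u-z)\le B\big(\sqrt Q\,(e^{\eta/2}-1)+B/2\big)$.
\item The self-consistent candidate satisfies $\osc u\le\frac1{96}\sqrt Q\,\cosh(\eta/2)\,\eta^3$.
\end{enumerate}
The constants $1$ in $\osc u\le B$ and $1/96$ in \textup{(c)} are optimal.
\end{theorem}

Each part improves its counterpart in Ref.~\cite{Maiale} even where that counterpart applies. The earlier proof estimates the energy of the density $e^u$, which leaves a term that must be absorbed. We divide the balance equations by the density and estimate the energy of $u$. Convexity then gives the nonlinear terms a favorable sign (Appendix~\ref{app:energy}). This device is a discrete version of Moser's logarithmic estimate~\cite{Moser}; for related estimates on invariant measures of diffusions see Ref.~\cite{BR}. The enclosure \eqref{eq:enclose} has the hypercircle form of Prager and Synge~\cite{PS}.

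\paragraph*{Expanders.}
Since $Q\ge N-1$ by Foster's identity, the bound in (c) grows at least as $\sqrt N$. Expansion gives a much slower growth. Put $d_i=\sum_jc_{ij}$ and $\vol A=\sum_{i\in A}d_i$. Let $\varphi$ be the minimum of $c(\partial A)/\vol A$ over sets with $0<\vol A\le\frac12\vol V$, where $c(\partial A)$ is the total conductance leaving $A$.

\begin{proposition}\label{prop:exp}
For $\eta\le1$ the self-consistent candidate satisfies
\[
\osc u\le\frac{\eta^3}{4\varphi}\,\ln\frac{\vol V}{\min_id_i}.
\]
\end{proposition}

If $\varphi$ is bounded below and the $d_i$ agree within a fixed power of $N$, the error is $O(\eta^3\ln N)$. The proof adapts the level-set method used for electrical flows on expanders~\cite{KM,FKPS}.

\section{The exact worst case}\label{sec:exact}

Let $\M_N(\eta)$ be the supremum of the error of the self-consistent candidate over all $N$-node networks on which it has $\max_e|h_e|\le\eta$. On a tree, Eq.~\eqref{eq:sc} forces $h=0$, so $\M_2=0$.

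Set $a=\eta/2$ and $\bar b=\min(a,1)$. For $s\ge0$ define
\begin{equation}\label{eq:maps}
\begin{aligned}
F_1(s)&=\max_{0\le b\le\bar b}\ln\frac{be^a+ae^{-b}}{be^{s-a}+ae^b},&\qquad
G_1(s)&=\max_{0\le b\le\bar b}\ln\frac{be^{a-s}+ae^{-b}}{be^{-a}+ae^b},\\
F_2(s)&=\max_{0\le b\le\bar b}\ln\frac{be^a+ae^{-b}}{be^{-a}+ae^{b+s}},&
G_2(s)&=\max_{0\le b\le\bar b}\ln\frac{be^a+ae^{-b-s}}{be^{-a}+ae^b}.
\end{aligned}
\end{equation}
Let $\psi=\psi(\eta)$ be their common value at $s=0$, and put $F=F_1$ and $G=\max(G_1,G_2)$. By Lemma~\ref{lem:maps}, the maps $F$, $G$ and $G_1\circ F$ are contractions of $[0,\psi]$. Denote their fixed points by $\beta_F$, $\beta_G$ and $y_*$. Superscripts on maps denote iterates.

\begin{theorem}[Exact worst-case error]\label{thm:exact}
For every $N\ge3$ and every $\eta>0$,
\begin{equation}\label{eq:exact}
\M_N(\eta)=\max_{1\le p\le N-2}\Big[\,y_*+\sum_{j=1}^{p}F^j(y_*)+\sum_{j=1}^{N-2-p}G^j(y_*)\Big].
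\end{equation}
The supremum is the same over untwisted locked states of Eq.~\eqref{eq:model} with positive rates and $\Gamma(x)=\sin(x-\alpha)$, for any fixed $0<\alpha<\pi/2$, with the graph, the weights $K_{ij}$ and the frequencies $\omega_i$ free.
\end{theorem}

\begin{corollary}[Optimal error per node]\label{cor:rate}
Let $\beta(\eta)=\max(\beta_F,\beta_G)$. For all $N\ge3$ and $\eta>0$,
\begin{equation}\label{eq:rate}
(N-2)\beta(\eta)\le\M_N(\eta)\le(N-1)\beta(\eta),\qquad
\beta(\eta)\le\frac\eta2-2\tanh\frac\eta4\le\frac{\eta^3}{96}.
\end{equation}
As $\eta\to0$, uniformly in $N\ge3$,
\begin{equation}\label{eq:small}
\M_N(\eta)=C_*(N-1)\eta^3\,(1+O(\eta)),\qquad C_*=\frac{t_*^3}{12}\approx0.00787,
\end{equation}
where $t_*\approx0.4554$ is the positive root of $4t^3+3t^2=1$. As $\eta\to\infty$, $\beta(\eta)=\eta/2-\ln(\eta/2)-1+o(1)$.
\end{corollary}

\paragraph*{Why neighboring gaps interact.}
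Sort the nodes by $u$, so that the error is the sum of $N-1$ gaps. Two flows vanish across each gap: the stationary current and, by Eq.~\eqref{eq:sc}, the flow $ch$. A positive gap must therefore be crossed by edges with residuals of both signs. At most one edge joins the two consecutive nodes, so another edge also spans a neighboring gap. This bounds each gap by one of the four functions \eqref{eq:maps} of a neighbor. A further constraint on pairs of gaps makes the resulting one-dimensional problem exact (Appendix~\ref{app:upper}).

\paragraph*{Extremal networks.}
The worst case starts from a triangle with gaps $F(y_*)$ and $y_*$. Each further node is joined to the two lowest or the two highest nodes, through conductances much weaker than all earlier ones. Adding a node at the bottom applies $F$ to the end gap, and adding one at the top applies $G$ (Appendix~\ref{app:lower}).

Summation over sorted cuts appears in Ref.~\cite{Maiale}, in the proof that the self-consistent potential exists. Spanning-tree and entrywise perturbation bounds~\cite{OC,MN,TVW} control ratios of stationary weights for general rates, without the constraint \eqref{eq:sc}. The closest exact extremal result known to us is that of Aksoy, Chung and Peng~\cite{ACP}. They maximize the ratio of stationary probabilities over a different class, the simple random walks on directed graphs.

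\section{Consequences and conclusions}\label{sec:end}

The residual of a candidate bounds its error at any degree of localization. The bound $B$ is always finite, although weak conductances can still make it large.

For the self-consistent candidate, linear growth in $N$ is a real effect, and it occurs within the Sakaguchi model. No size-independent cubic cap is possible. Since $5C_*<1/24<6C_*$, at sufficiently small $\eta$ the cap $\eta^3/24$ tested in Ref.~\cite{Maiale} holds on all networks with at most six nodes and fails for every $N\ge7$.

\paragraph*{Open questions.}
Our extremal networks use tuned weights and frequencies. What is the worst case for identical oscillators with uniform coupling? On expanders with random frequencies, can cancellations remove the logarithm in Proposition~\ref{prop:exp}?

\appendix

\section{The energy inequality}\label{app:energy}

In all appendices we write
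\[
v=e^u,\qquad \xi_{ij}=h_{ij}/2\in[-a,a],\qquad \Delta_{ij}=u_j-u_i,\qquad I_{ij}=v_ie^{\xi_{ij}}-v_je^{-\xi_{ij}} .
\]
Since $w_iW_{ij}=v_ic_{ij}e^{\xi_{ij}}$, stationarity says that the flow $cI$ is divergence-free. Self-consistency says the same of $c\xi$. Every pair $(c,\xi)$, with $c>0$ symmetric and $\xi$ antisymmetric, comes from a network: take $\Phi=0$ and $W=ce^\xi$.

Put $\En(x)=\langle x,Lx\rangle$. We use two standard facts~\cite{LP}. First, $(x_i-x_j)^2\le R_{ij}\En(x)$. Second, if $g_j=\sum_iY_{ij}$ with $Y$ antisymmetric, then $\|g\|_*^2\le\sum_eY_e^2/c_e$ (Thomson's principle).

\begin{proof}[Proof of Theorem~\ref{thm:post}]
(a) Dividing the balance equation at $j$ by $v_j$ gives $\sum_ic_{ij}e^{-\xi_{ij}}=\sum_ic_{ij}e^{\xi_{ij}-\Delta_{ij}}$. Hence
\begin{equation}\label{eq:log}
g_j=\sum_ic_{ij}e^{\xi_{ij}}\Delta_{ij}-n_j,\qquad
n_j:=\sum_ic_{ij}e^{\xi_{ij}}\big(e^{-\Delta_{ij}}-1+\Delta_{ij}\big)\ge0 .
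\end{equation}
Sum over $j$, and use $\sum_jg_j=0$ and $\sum_e2c_e\Delta_e\sinh\xi_e=\langle g,u\rangle$. This gives
\begin{equation}\label{eq:energy}
\langle g,u\rangle=\sum_jn_j
=2\sum_ec_e\big[\cosh(\xi_e-\Delta_e)-\cosh\xi_e+\Delta_e\sinh\xi_e\big]\ge\En(u),
\end{equation}
by Taylor's theorem and $\cosh''\ge1$. Completing the square yields $\En(u-z/2)\le\|g\|_*^2/4$, which proves Eq.~\eqref{eq:enclose}. Also $\langle g,u\rangle\le\|g\|_*\En(u)^{1/2}$, so
\[
\En(u)\le\sum_jn_j\le\|g\|_*^2 .
\]
In particular $\osc u\le B$.

(b) Fix nodes $k,l$ and let $L\gamma=\mathbf 1_k-\mathbf 1_l$. Then $\En(\gamma)=R_{kl}$, and $\osc\gamma=R_{kl}$ by the maximum principle. Choose the additive constant so that $|\gamma|\le R/2$. By Eq.~\eqref{eq:log},
\[
(z-u)_k-(z-u)_l=\langle\gamma,g-Lu\rangle
=\sum_{e=(i,j)}c_e\Delta_e\big[(\cosh\xi_e-1)(\gamma_j-\gamma_i)+(\gamma_i+\gamma_j)\sinh\xi_e\big]-\sum_j\gamma_jn_j .
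\]
By Cauchy--Schwarz and $Q\ge1$, the first sum has modulus at most $B(\cosh a-1+\sqrt Q\sinh a)\le B\sqrt Q(e^a-1)$. The second has modulus at most $B^2/2$.

(c) Interpolate $\sinh$ at the Chebyshev points $0,\pm\sqrt3a/2$. The interpolating polynomial is odd, so it has the form $\lambda\xi$. The remainder formula gives
\begin{equation}\label{eq:cheb}
2|\sinh\xi-\lambda\xi|\le2\,\frac{\cosh a}{6}\,\frac{a^3}4=\frac{\eta^3\cosh a}{96}=:\varepsilon\qquad(|\xi|\le a).
\end{equation}
By self-consistency, $g_j=\sum_i2c_{ij}(\sinh\xi_{ij}-\lambda\xi_{ij})$. Thomson's principle gives $B\le\varepsilon\sqrt Q$, and (a) applies.

\emph{Optimality.} On a single edge, $\osc u=|h|$ and $B=2\sinh(|h|/2)$. Their ratio tends to $1$ as $h\to0$.

For (c), let $b_0>0$ attain the maximum that defines $\psi$ (Appendix~\ref{app:maps}). Take layers $0,\dots,n$ of two nodes each. Join each layer to the next by two straight edges with $(c,\xi)=(1/a,a)$ and two diagonal edges with $(c,\xi)=(1/b_0,-b_0)$, all oriented toward the next layer. Then $c\xi$ is divergence-free, and so is $cI$ when $v=e^{k\psi}$ on layer $k$. The error is therefore $n\psi$.

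With $C=2/a+2/b_0$ we have $\sum_ec_e=nC$. A unit flow split in proportion to the conductances, and corrected near its two ends, shows that $R\le n/C+O(1)$ at fixed $\eta$. Thus $\sqrt Q\le n+O(1)$. Finally, $\psi=\frac1{96}\eta^3(1+O(\eta^2))$ by Eq.~\eqref{eq:phiexp} below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Consider a cut with $u\le t$ on one side and $u\ge t$ on the other. Orient its edges $(i,j)$ toward the second side. Both $cI$ and $c\xi$ sum to zero over these edges, so Eq.~\eqref{eq:cheb} gives
\[
\sum c_{ij}\big[(e^{u_j-t}-1)e^{-\xi_{ij}}+(1-e^{u_i-t})e^{\xi_{ij}}\big]=\sum2c_{ij}\sinh\xi_{ij}\le\varepsilon\sum c_{ij}.
\]
The bracket is at least $e^{-a}(1-e^{-\Delta_{ij}})$. For $\eta\le1$ we have $e^a\varepsilon\le\eta^3/50$, while $\tau=\eta^3/24$ satisfies $1-e^{-\tau}\ge\eta^3/25$. Hence edges with $\Delta_{ij}\le\tau$ carry at least half of the conductance of the cut.

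It follows that $\vol\{u\le t+\tau\}\ge(1+\varphi/2)\vol\{u\le t\}$ whenever $\vol\{u\le t\}\le\frac12\vol V$. The analogous statement holds for upper level sets. So for some integer
\[
k\le\frac{\ln(\vol V/\min_id_i)}{\ln(1+\varphi/2)},
\]
the sets $\{u\le\min u+k\tau\}$ and $\{u\ge\max u-k\tau\}$ each have more than half of the volume. They intersect, and $\osc u\le2k\tau$. To conclude, use $\ln(1+\varphi/2)\ge\varphi/3$ for $\varphi\le1$.
\end{proof}

\section{The scalar maps}\label{app:maps}

For $0\le b\le\bar b$ put
\[
\phi_b=\frac{be^a+ae^{-b}}{be^{-a}+ae^b},\qquad \mu_b=\frac bae^{a+b},\qquad \nu_b=\frac bae^{-a-b}.
\]
The fractions defining $F_1,F_2,G_1,G_2$ are, in this order,
\begin{equation}\label{eq:factor}
\phi_b\frac{1+\nu_b}{1+\nu_be^s},\qquad
\phi_b\frac{1+\nu_b}{e^s+\nu_b},\qquad
\phi_b\frac{1+\mu_be^{-s}}{1+\mu_b},\qquad
\phi_b\frac{e^{-s}+\mu_b}{1+\mu_b}.
\end{equation}
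All four maps are thus nonincreasing, $1$-Lipschitz and at most $\psi$. The choice $b=0$ shows that $F_1,G_1\ge0$. Since $\nu_b\le1$, we have $F_2\le F_1$. Both $\mu_b$ and $\nu_b$ increase on $[0,\bar b]$. Their values $\bar\mu,\bar\nu$ at $\bar b$ satisfy $\bar\mu\bar\nu\le1$.

Let $b_0$ maximize $\phi_b$, and write $T=e^\psi$, $\mu=\mu_{b_0}$ and $\nu=\nu_{b_0}$. With $\sigma=a+b$, the derivative of $\phi_b$ has the sign of
\[
\sinh\sigma-\sigma-b(\cosh\sigma-1).
\]
This is positive at $b=0$. It is negative for $b\ge a/2$, that is for $b\ge\sigma/3$, because $3(\sinh\sigma-\sigma)<\sigma(\cosh\sigma-1)$ by comparison of power series. Moreover $\phi_b=\mathbb Ee^X/\mathbb Ee^{-X}$ for the mean-zero variable $X$ with values in $\{a,-b\}$. Convexity gives $\mathbb Ee^X\le\cosh a$ and $\mathbb Ee^{-X}\ge1$. Therefore
\begin{equation}\label{eq:b0}
0<b_0\le a/2,\qquad \mu\nu\le\tfrac14,\qquad 1<T\le\cosh a .
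\end{equation}

\begin{lemma}\label{lem:maps}
On $[0,\psi]$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0<G_1\le F$.
\item $F$ and $G$ have Lipschitz constants $k_F,k_G\le\frac12$ with $k_Fk_G\le(1-k_F)^2(1-k_G)^2$.
\item $s+F(s)+G_1(s)$ is nondecreasing.
\item If $x\le F_2(y)$ and $y\le G_2(x)$, then $x+y\le F(\psi)+G_1(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The choice $b=b_0$ gives $e^{G_1(\psi)}\ge(T+\mu)/(1+\mu)>1$. The third fraction in \eqref{eq:factor} is at most the first when $\nu_be^s\le\mu_b$. This holds because $e^s\le\cosh a$.

(b) In the first fraction, the factor multiplying $\phi_b$ is nonincreasing in $b$. The maximum may therefore be restricted to $b\le b_0$. Differentiating in $s$ shows that we can take $k_F=o_F/(1+o_F)$, where
\[
o_F=\nu T\le\tfrac12e^{-a}\cosh a=\tfrac14(1+e^{-2a})\le\tfrac12 .
\]
The map $G$ is a maximum of convex functions, so it is steepest at $s=0$. The two branches with $b=b_0$ equal $\psi$ there and have slopes $-\mu/(1+\mu)$ and $-1/(1+\mu)$. We can thus take $k_G=o_G/(1+o_G)$, where $o_G=\min(\mu,1/\mu)\le1$.

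The required inequality reads $o_Fo_G(1+o_F)(1+o_G)\le1$, so it suffices to show $o_Fo_G\le\frac13$. If $e^{2a}\ge3$, then $o_F\le\frac13$. Otherwise $o_Fo_G\le\mu\nu T\le\frac14\cosh a\le\frac13$.

(c) This function is the maximum over $b,b'$ of $\ln[(e^s+\mu_{b'})/(1+\nu_be^s)]$ plus a term independent of $s$. Each branch is nondecreasing, because $\mu_{b'}\nu_b\le\bar\mu\bar\nu\le1$.

(d) By \eqref{eq:factor}, the hypotheses imply
\[
e^{x+y}+\bar\nu e^x\le T(1+\bar\nu),\qquad (1+\bar\mu)e^{x+y}\le T(1+\bar\mu e^x).
\]
Multiply these by $T/\bar\nu$ and $1/\bar\mu$ and add. This gives the first of the inequalities
\[
\frac{e^{x+y}}T\le1+\frac{T-1}{1+1/\bar\mu+T/\bar\nu},\qquad
\frac{e^{F(\psi)+G_1(\psi)}}T\ge1+\frac{(T-1)(1-\mu\nu)}{(1+\nu T)(1+\mu)}.
\]
The second follows by choosing $b=b_0$ in both maps. It remains to prove
\[
(1+\nu T)(1+\mu)\le\tfrac34\,(1+1/\bar\mu+T/\bar\nu).
\]
Regard both sides as affine functions of $T\ge1$. Their slopes satisfy $\nu+\mu\nu\le\frac34\le\frac3{4\bar\nu}$. At $T=1$ the left side is at most $\frac54+\cosh(a+b_0)$, by \eqref{eq:b0}. The right side is at least $\frac34+\frac32\cosh(a+\bar b)$, which is no smaller.
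\end{proof}

For $H\in\{F,G\}$ put $\Sigma^H_p(s)=\sum_{j=0}^{p-1}H^j(s)$, with $\Sigma_0^H=0$. Induction on $\Sigma_p^H(s)=s+\Sigma^H_{p-1}(H(s))$ gives, for $p\ge1$ and $s\le s'$,
\begin{equation}\label{eq:slopes}
(1-k_H)(s'-s)\le s'+H(s')-s-H(s)\le\Sigma_p^H(s')-\Sigma_p^H(s)\le s'-s .
\end{equation}
Write $r_j=F^j(y_*)$, $m_j=G^j(y_*)$ and $x_*=r_1$, so that $y_*=G_1(x_*)$. If $x_*<y_*$, then $y_*\le F(x_*)\le x_*+\frac12(y_*-x_*)<y_*$, which is absurd. Thus $r_1\ge y_*$, and also $m_1\ge G_1(x_*)=y_*$. Since both maps are nonincreasing contractions,
\begin{equation}\label{eq:orbit}
y_*\le r_2\le r_j\le r_1,\qquad y_*\le m_2\le m_j\le m_1\qquad(j\ge1).
\end{equation}
Define
\[
Z(p,q)=\Sigma^F_p(x_*)+\Sigma^G_q(y_*),\qquad Z_n=\max\{Z(p,q):p,q\ge1,\ p+q=n\}.
\]
Equation~\eqref{eq:exact} states that $\M_N=Z_{N-1}$.

\begin{lemma}\label{lem:super}
$Z_n+Z_{n'}\le Z_{n+n'}$ for all $n,n'\ge2$.
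\end{lemma}

\begin{proof}
Put $S=Z(p,q)+Z(p',q')$, $\rho_F=r_1-y_*$ and $\rho_G=m_1-y_*$. Then
\begin{align*}
Z(p+p'+1,q+q'-1)-S&=\big[\Sigma^F_{p'+1}(r_{p+1})-\Sigma^F_{p'+1}(y_*)\big]-\big[\Sigma^G_{q'-1}(m_1)-\Sigma^G_{q'-1}(m_q)\big],\\
Z(p+p',q+q')-S&=\big[\Sigma^G_{q'}(m_q)-\Sigma^G_{q'}(y_*)\big]-\big[\Sigma^F_{p'}(r_1)-\Sigma^F_{p'}(r_{p+1})\big].
\end{align*}
We have $r_1-r_2\le k_F\rho_F$ and $m_1-m_2\le k_G\rho_G$. By \eqref{eq:slopes} and \eqref{eq:orbit}, the two right sides are therefore at least
\[
(1-k_F)^2\rho_F-k_G\rho_G\qquad\text{and}\qquad(1-k_G)^2\rho_G-k_F\rho_F .
\]
By Lemma~\ref{lem:maps}(b), these cannot both be negative.
\end{proof}

\section{The upper bound}\label{app:upper}

Take a self-consistent candidate with $N\ge3$. Number the nodes so that $v_1\le\dots\le v_N$, and let $\delta_k=u_{k+1}-u_k$ be the \emph{gaps}. For every $k<N$ and every real $\lambda$,
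\begin{equation}\label{eq:cut}
\sum_{i\le k<j}c_{ij}\,(I_{ij}-\lambda\xi_{ij})=0 .
\end{equation}
By connectedness, the sum contains at least one edge. For any pair with $v_i<v_j$, adjacent or not, set
\[
U_{ij}=\frac{v_ie^a-v_je^{-a}}a,\qquad D_{ij}=\min_{0<b\le a}\frac{v_je^b-v_ie^{-b}}b .
\]
The last quotient diverges as $b\to0$ and increases for $b\ge1$, so its minimum is attained in $(0,\bar b]$. Enlarging the interval $[i,j]$ can only lower $U_{ij}$ and raise $D_{ij}$. For $\xi>0$ the function
\[
\frac{v_ie^\xi-v_je^{-\xi}}\xi=2v_i\frac{\sinh\xi}\xi-(v_j-v_i)\frac{e^{-\xi}}\xi
\]
is increasing. On an edge with $v_i<v_j$ we therefore have
\begin{equation}\label{eq:sign}
I_{ij}-\lambda\xi_{ij}<0\quad\text{if}\quad(\xi_{ij}>0,\ \lambda>U_{ij})\quad\text{or}\quad(\xi_{ij}\le0,\ \lambda<D_{ij}).
\end{equation}

Consider the following four conditions on gap $k$. A condition that refers to a missing neighbor counts as false. When the neighbor exists and $\delta_k>0$, clearing denominators in \eqref{eq:maps} shows that failure implies the inequality on the right:
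\begin{equation}\label{eq:four}
\begin{array}{lll}
(\mathrm F_1)&\ \delta_k\le F_1(\delta_{k+1}),&\qquad U_{k,k+2}<D_{k,k+1};\\
(\mathrm G_1)&\ \delta_k\le G_1(\delta_{k-1}),&\qquad U_{k-1,k+1}<D_{k,k+1};\\
(\mathrm F_2)&\ \delta_k\le F_2(\delta_{k+1}),&\qquad U_{k,k+1}<D_{k,k+2};\\
(\mathrm G_2)&\ \delta_k\le G_2(\delta_{k-1}),&\qquad U_{k,k+1}<D_{k-1,k+1}.
\end{array}
\end{equation}
Call gap $k$ \emph{rising} if $\delta_k>0$ and $\{k,k+1\}$ is an edge with $\xi_{k,k+1}>0$.

\begin{lemma}\label{lem:one}
A rising gap satisfies $(\mathrm F_2)$ or $(\mathrm G_2)$. Every other gap satisfies $(\mathrm F_1)$ or $(\mathrm G_1)$. In particular, all gaps lie in $[0,\psi]$.
\end{lemma}

\begin{proof}
Zero gaps are covered by $F_1,G_1\ge0$. Let $\delta_k>0$, and suppose that both conditions fail. Every pair crossing the cut, other than $(k,k+1)$, encloses $(k-1,k+1)$ or $(k,k+2)$. Take $\lambda$ slightly above $U_{k,k+1}$ if the gap is rising, and slightly below $D_{k,k+1}$ otherwise. By \eqref{eq:four}, all these longer pairs satisfy $U_{ij}<\lambda<D_{ij}$. Then \eqref{eq:sign} makes every term of Eq.~\eqref{eq:cut} negative, a contradiction.
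\end{proof}

Label a rising gap $\mathsf F$ if $(\mathrm F_2)$ holds, and $\mathsf G$ otherwise. Label any other gap $\mathsf G$ if $(\mathrm G_1)$ holds, and $\mathsf F$ otherwise. By Lemma~\ref{lem:one}, the label $\mathsf F$ implies $\delta_k\le F(\delta_{k+1})$, and the label $\mathsf G$ implies $\delta_k\le G(\delta_{k-1})$. The first gap has label $\mathsf F$ and the last has label $\mathsf G$.

\begin{lemma}\label{lem:two}
If $x=\delta_k$ has label $\mathsf F$ and $y=\delta_{k+1}$ has label $\mathsf G$, then $y\le G_1(x)$ or $x+y\le r_2+y_*$.
\end{lemma}

\begin{proof}
If gap $k+1$ is not rising, its label gives $y\le G_1(x)$. If both gaps are rising, Lemma~\ref{lem:maps}(d) gives $x+y\le F(\psi)+G_1(\psi)\le r_2+y_*$.

It remains to treat the case where only gap $k+1$ is rising. The labels then show that $(\mathrm G_1)$ fails at $k$ and $(\mathrm F_2)$ fails at $k+1$. We claim that $x+y\le\psi$. This implies $y\le G_1(x)$, because $G_1$ is $1$-Lipschitz and $G_1(0)=\psi$.

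Suppose $x+y>\psi$. Then $x,y>0$ and $U_{k,k+2}<D_{k,k+2}$. Choose $\lambda_1$ slightly below $D_{k,k+1}$ and $\lambda_2$ slightly above $U_{k+1,k+2}$. By \eqref{eq:sign} and \eqref{eq:four}, $I-\lambda_1\xi<0$ on all edges $(i,k+1)$ with $i\le k$. Likewise $I-\lambda_2\xi<0$ on all edges $(k+1,j)$ with $j\ge k+2$.

Since $\lambda_1<D_{k,k+2}$ and $\lambda_2>U_{k,k+2}$, there is $t\in(0,1)$ such that $\lambda=t\lambda_1+(1-t)\lambda_2$ lies in $(U_{k,k+2},D_{k,k+2})$. Then $I-\lambda\xi<0$ on all edges that cross both cuts. Add $t$ times Eq.~\eqref{eq:cut} for $(k,\lambda_1)$ to $1-t$ times Eq.~\eqref{eq:cut} for $(k+1,\lambda_2)$. Every edge in the sum contributes a negative amount, a contradiction.
\end{proof}

\begin{proof}[Proof that $\M_N\le Z_{N-1}$]
The sequence of labels splits into blocks $\mathsf F^p\mathsf G^q$ with $p,q\ge1$. In one block, let $x$ be the last gap labeled $\mathsf F$ and $y$ the first gap labeled $\mathsf G$. Since $\Sigma^F$ and $\Sigma^G$ are nondecreasing, induction from the two ends of the block bounds the sum of its gaps by
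\[
S=\Sigma_p^F(x)+\Sigma_q^G(y).
\]
We show that $S\le Z_{p+q}$. Lemma~\ref{lem:super} then completes the proof.

Suppose first that $y\le y_*$. We have $S\le\Sigma^F_p(F(y))+\Sigma^G_q(y)$. This bound is nondecreasing in $y$, by \eqref{eq:slopes} and $k_F+k_G\le1$. Hence $S\le Z(p,q)$.

Now let $y>y_*$, so that $x\le F(y)\le x_*$. By \eqref{eq:slopes}, the inequality $S\le Z(p,q)$ follows from
\begin{equation}\label{eq:need}
\Sigma_p^F(x_*)-\Sigma_p^F(x)\ge y-y_* .
\end{equation}
The left side is at least $x_*+r_2-x-F(x)$. If $y\le G_1(x)$, Lemma~\ref{lem:maps}(c) bounds this below by $G_1(x)-G_1(x_*)\ge y-y_*$, as required. Otherwise Lemma~\ref{lem:two} gives $r_2-x\ge y-y_*$, and three cases remain.
\begin{itemize}
\item If $p=1$, the left side of \eqref{eq:need} is $x_*-x\ge r_2-x$.
\item If $x\ge y_*$, then $F(x)\le x_*$, and the left side is again at least $r_2-x$.
\item If $p\ge2$ and $x<y_*$, use instead $S\le\Sigma^F_p(x)+\Sigma^G_q(G(x))$. This bound is nondecreasing in $x$, and at $x=y_*$ it equals $Z(p-1,q+1)$.\qedhere
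\end{itemize}
\end{proof}

\section{Extremal networks}\label{app:lower}

\begin{proof}[Proof that $\M_N\ge Z_{N-1}$]
Suppose that node $l$ has exactly two neighbors $i,j$, with $\xi_{il}=s>0$, $\xi_{lj}=s'>0$, $c_{il}=\epsilon/s$ and $c_{lj}=\epsilon/s'$. Then $c\xi$ carries the flow $\epsilon$ along $i\to l\to j$. For any $\epsilon$, stationarity at $l$ reads
\begin{equation}\label{eq:ear}
v_l=\frac{s'e^{s}v_i+se^{-s'}v_j}{s'e^{-s}+se^{s'}} .
\end{equation}
Comparison with \eqref{eq:maps} gives three ways to extend a pair of nodes whose $u$ values differ by $\delta\in[0,\psi]$. In each, $b$ is a maximizer of the map named.
\begin{itemize}
\item With $v_i\le v_j$ and $(s,s')=(b,a)$, we get $u_l=u_i-F(\delta)$.
\item With $v_i\le v_j$ and $(s,s')=(a,b)$, we get $u_l=u_j+G_1(\delta)$.
\item With $v_i\ge v_j$ and $(s,s')=(a,b)$, we get $u_l=u_i+G_2(\delta)$.
\end{itemize}
We use the third only when $G_2(\delta)=G(\delta)$. The values used are then all positive, so $b>0$.

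Start from the triangle with $u=(0,x_*,x_*+y_*)$. Put $\xi_{13}=a$, let $\xi_{32}$ be a maximizer for $G_1(x_*)$, and let $\xi_{21}$ be a maximizer for $F(y_*)$. With $c=1/|\xi|$, the flow $c\xi$ is the unit circulation $1\to3\to2\to1$. Equation~\eqref{eq:ear} holds at node $1$ because $x_*=F(y_*)$, and at node $3$ because $y_*=G_1(x_*)$. The three balance equations sum to zero, so the one at node $2$ holds too.

Given $p+q=N-1$, add $p-1$ nodes at the bottom and $q-1$ at the top, one at a time. Join each to the current two extreme nodes at that end, with the residuals prescribed above for the gaps $r_j$ or $m_j$. These two nodes are always joined by an edge with $\xi\ne0$. Return the flow $\epsilon$ along that edge by changing its conductance by $\pm\epsilon/|\xi|$. For small $\epsilon$ the conductance stays positive. Self-consistency holds exactly, and no earlier residual changes.

Eliminating $v_l$ by Eq.~\eqref{eq:ear} perturbs the old irreducible generator by $O(\epsilon)$. The old ratios $v_i/v_j$ are therefore recovered as $\epsilon\to0$, and $v_l$ depends continuously on the old values. If the successive $\epsilon$ are small enough, the gaps are arbitrarily close to
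\[
r_p,\dots,r_1,\ y_*,\ m_1,\dots,m_{q-1}.
\]
These numbers sum to $Z(p,q)$.
\end{proof}

\begin{proof}[Realization by Sakaguchi oscillators]
An edge with lag $|s|<\pi/2-\alpha$ has positive rates, and their log ratio is
\[
f(s)=\ln\frac{\cos(s-\alpha)}{\cos(s+\alpha)}.
\]
This function is odd and tends to $+\infty$ at the right end of the interval.

Each added node creates a triangle $i\to l\to j\to i$, on which $h$ has cycle sum $2(a+b+\xi_{ji})>0$. Suppose that the lag along $j\to i$ is $-d<0$. Give the two new edges the lags $s$ and $d-s$, in either order. As $s$ runs from $d$ to $\pi/2-\alpha$, the cycle sum $f(s)+f(d-s)-f(d)$ goes continuously from $0$ to $+\infty$. Some $s>d$ therefore matches the cycle sum of $h$. The two new lags have opposite signs. Only one of the new edges is used to attach a later node, and the choice of order gives its lag the sign required there.

To start, put any admissible negative lag on $2\to1$. This directed edge closes both the initial triangle and the triangle of the first node added at the bottom. We obtain real phases $\theta^*$ with all edge lags of modulus less than $\pi/2-\alpha$, so the configuration is untwisted.

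The triangles generate the cycle space. Hence $f(\theta_j^*-\theta_i^*)-h_{ij}=\Phi_j-\Phi_i$ for some $\Phi$. Choose $K_{ij}>0$ so that the conductances of $\Phi$ are the prescribed $c_{ij}$, and set $\omega_i=-\sum_jK_{ij}\Gamma(\theta_j^*-\theta_i^*)$. Then $\theta^*$ is locked, and $\Phi$ has the prescribed data $(c,h)$. It is thus self-consistent and has the same error. This completes the proof of Theorem~\ref{thm:exact}.
\end{proof}

\section{The error per node}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
\emph{Linear growth.} By \eqref{eq:orbit}, $y_*\le\beta_H\le H(y_*)$ for $H\in\{F,G\}$. Comparing $H(y_*)$ with $\beta_H$ in \eqref{eq:slopes} gives, for $n\ge0$,
\[
n\beta_H\le\sum_{j=1}^nH^j(y_*)\le n\beta_H+\tfrac12(\beta_H-y_*).
\]
Insertion into Eq.~\eqref{eq:exact} yields $\M_N\le(N-1)\beta$. The choice $p=N-2$ gives $\M_N\ge(N-2)\beta_F$. The choice $p=1$ gives $\M_N\ge(N-2)\beta_G$, since $y_*+F(y_*)\ge\psi\ge\beta_G$.

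\emph{The elementary bound.} Put $s=a/2$ and $\tau=\tanh s$. The inequality $\ln\phi_b\le2(s-\tau)$ is equivalent to
\[
b\sinh(s+\tau)\le a\sinh(b+s-\tau).
\]
The tangent to $\sinh$ at $s$ gives $\sinh(b+s-\tau)\ge b\cosh s$. Comparison of power series gives $\tau\cosh\tau+\sinh\tau\le2\operatorname{artanh}\tau=a$, that is, $\sinh(s+\tau)\le a\cosh s$. Hence $\beta\le\psi\le2(s-\tanh s)\le2s^3/3$, which completes Eq.~\eqref{eq:rate}.

\emph{Small residuals.} Put $b=ta$ with $0\le t\le1$. The variable $X$ of Appendix~\ref{app:maps} has $\mathbb EX^3=a^3t(1-t)$, so
\begin{equation}\label{eq:phiexp}
\ln\phi_b=\tfrac13a^3t(1-t)+O(a^5),\qquad \mu_b=t+O(a),\qquad\nu_b=t+O(a).
\end{equation}
Measure arguments and values in units of $a^3/3=\eta^3/24$, so that $[0,\psi]$ lies in $[0,\frac14]$. By \eqref{eq:factor}, both $F$ and $G_1$ then differ by $O(a)$, uniformly, from
\[
\mathcal F(\zeta)=\max_{0\le t\le1}\Big[t(1-t)-\frac{t\zeta}{1+t}\Big].
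\]
For $G_2$ the subtracted term is $\zeta/(1+t)$, which is at least as large. Thus $G$ also differs from $\mathcal F$ by $O(a)$. The map $\mathcal F$ is a $\frac12$-contraction with fixed point
\[
\zeta_*=\max_{0\le t\le1}\frac{t(1-t^2)}{1+2t}=2t_*^3 .
\]
So $y_*$ and all $r_j,m_j$ equal $\zeta_*+O(a)$ in these units, uniformly in $j$. This proves Eq.~\eqref{eq:small}.

\emph{Large residuals.} Uniformly for $b\in[0,1]$, we have $ae^{-a}\phi_b\to be^{-b}$ as $a\to\infty$. Hence $\psi=a-\ln a-1+o(1)$. Finally, $\psi\ge\beta\ge F(\psi)\ge\psi-\ln(1+\nu T)$, and $\nu T\le1/a$ by \eqref{eq:b0} and $b_0\le1$.
\end{proof}

\end{document}
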